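# A short proof of the $L^2$ bound for Hilbert transforms along variable flat curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yu proved that the Hilbert transform along the curves $(t,P(x_1)\gamma(t))$ is bounded on $L^2(\mathbb R^2)$, uniformly over polynomials $P$ of a given degree, under four conditions on the convex function $\gamma$. We give a short proof based on Hilbert's inequality and one integration by parts. It uses no induction on the degree and no dyadic decomposition, and it shows that two of the four conditions are unnecessary. We also show that the optimal bound grows like the logarithm of the degree.

## 1. Introduction

For a real polynomial $P$ and a Schwartz function $F$ on $\mathbb R^2$, let
$$
H_{P,\gamma}F(x_1,x_2)=\mathrm{p.v.}\int_{\mathbb R}F\big(x_1-t,\;x_2-P(x_1)\gamma(t)\big)\,\frac{dt}{t}.
$$
The function $\gamma$ may vanish to infinite order at $0$. Throughout, operator norms are $L^2$ norms and $C$ denotes an absolute constant.

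### Known results

Let $\gamma$ be odd or even, and convex on $(0,\infty)$, with $\gamma(0)=\gamma'(0)=0$. Carbery, Wainger and Wright [4] proved $L^p$ bounds for $P(x)=x$ when $t\gamma''/\gamma'$ is decreasing and has a positive lower bound. Under the same conditions, Bennett [1] proved the $L^2$ bound for every polynomial. Chen and Zhu [6] proved it assuming instead that $(\gamma''/\gamma')'\le-\lambda/t^2$ for some $\lambda>0$. Our subject is the following theorem.

**Theorem (Li and Yu [10]).** *Let $\gamma\in C^2(\mathbb R)$ be odd or even, and convex on $(0,\infty)$. Suppose that*

- *(i) $\gamma(0)=\gamma'(0)=0$;*
- *(ii) $\gamma''/\gamma'$ is decreasing on $(0,\infty)$;*
- *(iii) $t\gamma''(t)/\gamma'(t)\ge C_1>0$ on $(0,\infty)$;*
- *(iv) $\gamma''$ is monotone on $(0,\infty)$.*

*Then $\|H_{P,\gamma}\|$ is bounded in terms of $C_1$ and $\deg P$ alone.*

The only earlier proof I know of is the one in [10]. Like those in [1, 6], it is an induction on the degree. Its base case is the theorem on Hilbert transforms along convex curves [5], and its local part is quoted from [1]. The remainder is decomposed dyadically. At each scale an exceptional set is removed, and a lemma on the complex roots of $P$ is needed to sum over these sets. Off these sets there is a two-case oscillatory integral estimate, which uses (ii) and (iv).

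There are also theorems in which $P$ is replaced by an arbitrary measurable function [8, 14]. They require $t\gamma''/\gamma'$ to be bounded above, which excludes infinitely flat curves.

### What is new

The main contribution is the proof, in Section 2, of the following statement.

**Theorem 1.** *Let $0<c\le1$ and $n\ge1$. Let $\gamma\in C^1(\mathbb R)\cap C^2(0,\infty)$ be odd or even, with $\gamma(0)=0$ and*
$$
t\gamma''(t)\ge c\,\gamma'(t)>0\qquad(t>0).\tag{1}
$$
*Then, for every real polynomial $P$ of degree at most $n$,*
$$
\|H_{P,\gamma}\|\le C\big(c^{-3/2}+n^2c^{-1}\big).
$$

Convexity, (i) and (iii) give (1) with $c=\min(C_1,1)$. So Theorem 1 contains the full Li–Yu theorem, and shows that (ii) and (iv) can be deleted.

Two observations make the proof short. First, once the problem is reduced to one dimension, no cancellation is needed where $|t|$ exceeds a small multiple of the distance from $x$ to the real parts of the zeros of $P$. Hilbert's inequality handles that whole region. Second, for the remaining oscillatory operator $U$ we estimate $UU^*$, whereas [10] composes in the opposite order. Then $P$ enters the oscillatory integral only through two nearly equal constants, and all scales can be treated at once.

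Section 3, which is not needed for Theorem 1, determines the true dependence on the degree.

**Theorem 2.** *Under the hypotheses of Theorem 1,*
$$
\|H_{P,\gamma}\|\le C\big(c^{-3/2}+\log n\big).
$$
*Conversely, there are a curve $\gamma_0$ satisfying these hypotheses with $c=1$, and polynomials $P_n$ of degree at most $n$, such that $\|H_{P_n,\gamma_0}\|\ge\frac14\log n-C$.*

### Borrowed ideas and tools

We cut the integral where the phase has size one, and dominate a $TT^*$ kernel by the maximal function. This is the method of Stein and Wainger [13], also used in [8, 14]. Decomposing the line according to the zeros of a polynomial is a familiar device; see for example [3]. General variable-coefficient results under convexity assumptions appear in [2, 11, 12]. No result of these papers is used below.

Besides Plancherel's theorem, the proof of Theorem 1 uses three textbook facts. For the first two see [7, Chapters 2 and 3], and for the third see [9, Chapter IX].

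**(F1)** The following operators are bounded on $L^2(\mathbb R)$:
$$
Mf(x)=\sup_{R>0}\frac1{2R}\int_{-R}^R|f(x-t)|\,dt,\qquad H^*f(x)=\sup_{R>0}\Big|\int_{|t|>R}f(x-t)\frac{dt}t\Big|.
$$

**(F2)** If $\Phi\ge0$ is even, integrable, and nonincreasing on $(0,\infty)$, then $\Phi*|g|\le\|\Phi\|_1\,Mg$.

**(F3)** (Hilbert's inequality.) The operator with kernel $1/(x+y)$ has norm $\pi$ on $L^2(0,\infty)$. Hence the operator with kernel $1/(|x|+|y|)$ has norm at most $2\pi$ on $L^2(\mathbb R)$.

## 2. Proof of Theorem 1

By (1), $\gamma$ is a convex increasing bijection of $[0,\infty)$, and $t^{-c}\gamma'(t)$ is nondecreasing. Thus $\gamma(t)/t$ is nondecreasing, and
$$
\gamma'(t)\ge\frac{\gamma(t)}t,\qquad \frac{\gamma'(s)}{\gamma'(t)}\ge\Big(\frac st\Big)^c\qquad(0<t\le s).\tag{2}
$$

### Reduction and splitting

For Schwartz functions $f$ on $\mathbb R$, put
$$
T_Pf(x)=\mathrm{p.v.}\int_{\mathbb R}e^{iP(x)\gamma(t)}f(x-t)\,\frac{dt}t .
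$$
For fixed $x_1$, the map $t\mapsto F(x_1-t,\,\cdot-P(x_1)\gamma(t))$ is $C^1$ into $L^2(\mathbb R)$ and has rapidly decreasing norm. So the principal value defining $H_{P,\gamma}F$ commutes with the Fourier transform in $x_2$, and at frequency $\xi$ the operator $H_{P,\gamma}$ acts as $T_{-\xi P}$. By Plancherel's theorem, it suffices to prove the stated bound for $T_P$, for all $P$ of degree at most $n$. By (F1) we may assume $P\not\equiv0$.

Let $Z$ be the set of real parts of the complex zeros of $P$, with $Z=\{0\}$ if $P$ is constant. Let $d(x)=\operatorname{dist}(x,Z)$. Since $P'(x)/P(x)$ is the sum of $1/(x-\zeta)$ over the zeros $\zeta$, counted with multiplicity,
$$
\Big|\frac{P'(x)}{P(x)}\Big|\le\frac n{d(x)}\qquad(x\notin Z).\tag{3}
$$
We ignore the finite set $Z$ and define two positive radii by
$$
|P(x)|\,\gamma(r(x))=1,\qquad \rho(x)=\frac{c}{4n}\,d(x).
$$
Split the integral defining $T_Pf(x)$ into three parts:

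- the *near* part, $|t|\le\min(r(x),\rho(x))$;
- the *far* part, $|t|>\rho(x)$;
- the *middle* part, $r(x)<|t|\le\rho(x)$, which may be empty.

### The near part

Let $R=\min(r(x),\rho(x))$. For $0<|t|\le R$,
$$
\frac{|e^{iP(x)\gamma(t)}-1|}{|t|}\le|P(x)|\frac{\gamma(R)}R\le\frac1R .
$$
So the near part is at most $2H^*f(x)+2Mf(x)$ in modulus. By (F1) its norm is at most $C$.

### The far part

Suppose $|x-y|>\rho(x)$, and let $b\in Z$ be nearest to $x$. Then
$$
|x-b|+|y-b|\le2d(x)+|x-y|\le\frac{9n}c\,|x-y|.
$$
The kernel of the far part is therefore dominated by
$$
\frac{9n}c\sum_{b\in Z}\frac1{|x-b|+|y-b|}.
$$
By (F3) its norm is at most $18\pi n^2/c$.

### The middle part

Since $\gamma$ is odd or even, the reflection $x\mapsto-x$ turns the contribution of $t<0$ into minus the contribution of $t>0$ for the polynomial $\pm P(-x)$. So it suffices to bound
$$
Uf(x)=\int_{r(x)<t\le\rho(x)}e^{iP(x)\gamma(t)}f(x-t)\,\frac{dt}t .
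$$
The kernel $K$ of $UU^*$ satisfies $K(z,x)=\overline{K(x,z)}$. For $x=z+h$ with $h>0$, it is
$$
K(x,z)=\int_Ie^{i\phi(t)}a(t)\,dt,\qquad \phi(t)=P(x)\gamma(t+h)-P(z)\gamma(t),\qquad a(t)=\frac1{t(t+h)},
$$
where $I$ is the interval on which $r(z)<t\le\rho(z)$ and $r(x)<t+h\le\rho(x)$.

**Lemma.** *With $r=r(z)$,*
$$
|K(z+h,z)|\le\frac{140}{c^2\,r}\,\min\Big\{1,\Big(\frac rh\Big)^{1+c}\Big\}.
$$

*Proof.* We always have $|K|\le\int_r^\infty t^{-2}\,dt=1/r$. So assume that $h\ge r$ and $I\neq\emptyset$.

Then $h<\rho(x)\le d(x)/2$, so $d\ge d(x)/2$ on $[z,x]$. Thus $P$ has constant sign on $[z,x]$. Conjugating $K$ if necessary, we take it to be positive. By (3), $|P'/P|\le2n/d(x)=c/(2\rho(x))$ on $[z,x]$.

For $t\in I$ put
$$
\theta=\frac{ch}{2(t+h)}\le\frac12 .
$$
Using $t+h\le\rho(x)$ in the first estimate below, and (2) in the second, we get
$$
\log\frac{P(x)}{P(z)}\ge-\frac{ch}{2\rho(x)}\ge-\theta,\qquad
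\log\frac{\gamma'(t+h)}{\gamma'(t)}\ge c\log\frac{t+h}t\ge2\theta.\tag{4}
$$
So the growth of $\gamma'$ outweighs the variation of $P$.

Write $\phi'=A-B$, where $A(t)=P(x)\gamma'(t+h)$ and $B(t)=P(z)\gamma'(t)$, and put $G=A+B$. By (4), $A/B\ge e^\theta\ge1+\theta$. Hence $\phi'/G\ge\theta/(2+\theta)\ge2\theta/5$. Since also $A',B'\ge0$, we have on $I$
$$
\phi'\ge\frac{ch}{5(t+h)}\,G,\qquad|\phi''|\le G'.\tag{5}
$$
Moreover, $P(x)\ge P(z)/2$ by (4), and $P(z)\gamma'(r)\ge P(z)\gamma(r)/r=1/r$ by (2). Using (2) once more, we have on $I$
$$
G\ge\tfrac12P(z)\gamma'(h)\ge\frac1{2r}\Big(\frac hr\Big)^c=:G_0.\tag{6}
$$

Now integrate by parts:
$$
|K|\le2\sup_I\frac a{\phi'}+\int_I\frac{|a'|}{\phi'}\,dt+\int_I\frac{a\,|\phi''|}{(\phi')^2}\,dt .
$$
By (5) and (6), $a/\phi'\le5/(chtG_0)$. Since $|a'|\le2a/t$ and $t>r$, each of the first two terms is at most $10/(chrG_0)$. For the third term, (5) and $t,h\ge r$ give
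$$
\frac{a\,|\phi''|}{(\phi')^2}\le\frac{25}{c^2h}\Big(\frac1h+\frac1t\Big)\frac{G'}{G^2}\le\frac{50}{c^2hr}\,\frac{G'}{G^2},
$$
and $\int_IG'/G^2\,dt\le1/G_0$ by (6). Altogether,
$$
|K|\le\frac{70}{c^2hrG_0}=\frac{140}{c^2\,r}\Big(\frac rh\Big)^{1+c}.\qquad\square
$$

For each $z$, the bound in the lemma is nonincreasing in $h$, and its integral over $h>0$ is $140c^{-2}(1+1/c)\le280c^{-3}$.

Let $g$ be bounded with compact support. On that support $1/r$ and $\rho$ are bounded, so Fubini's theorem applies. By the symmetry of $K$, then (F2), then (F1),
$$
\|U^*g\|_2^2\le2\int_{\mathbb R}|g(z)|\int_0^\infty|K(z+h,z)|\,|g(z+h)|\,dh\,dz
\le\frac C{c^3}\int_{\mathbb R}|g|\,Mg\le\frac C{c^3}\|g\|_2^2 .
$$
Hence $\|U\|\le Cc^{-3/2}$. Adding the three parts proves Theorem 1, and with it the Li–Yu theorem. $\blacksquare$

## 3. The dependence on the degree: proof of Theorem 2

### The upper bound

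Only the estimate for the far part involved $n$. We improve it with Schur's test: if $S\ge0$ is a symmetric kernel, and $\int S(x,y)w(y)\,dy\le Dw(x)$ almost everywhere for some $w$ that is positive and finite almost everywhere, then $S$ has norm at most $D$.

The function $\rho$ is $1$-Lipschitz, so $|x-y|>\rho(x)$ implies $\rho(y)\le2|x-y|$. The kernel of the far part is therefore dominated by $4S$, where
$$
S(x,y)=\frac1{|x-y|+\rho(x)+\rho(y)} .
$$
Put $N=8n^2/c$, $\alpha=1/\log N<1/2$, and $w=\rho^{-\alpha}$. Since $Z$ has at most $n$ points, $|\{\rho<s\}|\le Ns$ for all $s>0$. So the symmetric decreasing rearrangement of $w$ is at most $(N/|t|)^\alpha$.

The integral of a product of two nonnegative functions does not decrease when both are so rearranged [9, Chapter X]. Hence
$$
\int S(x,y)w(y)\,dy\le\int\frac{w(x-t)}{|t|+\rho(x)}\,dt\le2\int_0^\infty\frac{(N/t)^\alpha}{t+\rho(x)}\,dt=\frac{2\pi N^\alpha}{\sin\pi\alpha}\,w(x).
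$$
As $N^\alpha=e$ and $\sin\pi\alpha\ge2\alpha$, the far part has norm at most $4\pi e\log(8n^2/c)$. This gives the upper bound.

### The lower bound

Define the even $C^2$ function
$$
\gamma_0(t)=\begin{cases}t^2/2,&|t|\le1,\\ e^{|t|-1}-\tfrac12,&|t|\ge1.\end{cases}
$$
For $t>0$ we have $\gamma_0''/\gamma_0'=\max(1/t,1)$, so (1) holds with $c=1$. In fact $\gamma_0$ satisfies all of (i)–(iv), with monotonicity understood in the non-strict sense.

We may assume $n\ge40$. Put $m=\lfloor n/40\rfloor$, $L=4m$ and $\lambda=e^{2L}$. The sets
$$
E=\bigcup_{j=0}^{m-1}[4j,4j+1],\qquad E'=E+2
$$
lie in $[0,L]$, have measure $m$, and are at distance $1$ from each other. Let
$$
u(x)=\lambda e^{1-x},\qquad f(y)=e^{-i\lambda e^{-y}}\mathbf 1_E(y),\qquad g(x)=e^{iu(x)/2}\mathbf 1_{E'}(x).
$$
For a continuous real function $v$, define
$$
\Lambda(v)=\iint e^{iv(x)\gamma_0(x-y)}\,\frac{f(y)g(x)}{x-y}\,dy\,dx .
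$$

For $v=u$, the total phase is $\lambda(e^{|x-y|-x}-e^{-y})$. It vanishes when $y<x$, so that region contributes a real number which is at least
$$
\sum_{k=0}^{m-1}\frac{m-k}{4k+3}\ge\frac m4(\log m-1).
$$
When $y>x$, the $y$-derivative of the phase is $\lambda(e^{y-2x}+e^{-y})$. This is increasing in $y$ and is at least $e^L$. Integrating by parts on each component of $E$ shows that this region contributes $O(m^2e^{-L})=O(1)$.

Let $P_n$ be the Taylor polynomial of $u$ at $0$ of degree $n$. Since $n\ge10L$, we have on $[0,L]$
$$
|u-P_n|\le e\lambda\Big(\frac{eL}{n+1}\Big)^{n+1}\le\lambda e^{-n}\le e^{-8L}.
$$
As $\gamma_0\le e^L$ on $[-L,L]$, it follows that $|\Lambda(P_n)-\Lambda(u)|\le m^2e^{-7L}\le1$. Therefore
$$
|\Lambda(P_n)|\ge\frac m4\log m-Cm .
$$

Finally, let $\psi$ be a Schwartz function with $\|\psi\|_2=1$, and let $\hat\psi$ be its unitary Fourier transform. Then
$$
\iint H_{P_n,\gamma_0}(f\otimes\psi)\,(g\otimes\overline\psi)\,dx_1\,dx_2=\int\Lambda(-\xi P_n)\,|\hat\psi(\xi)|^2\,d\xi .
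$$
This identity follows from Plancherel's theorem when $f$ is replaced by a smooth function supported in $E$, and then for $f$ itself by $L^2$ approximation. The left side is at most $m\|H_{P_n,\gamma_0}\|$ in modulus. The function $\xi\mapsto\Lambda(-\xi P_n)$ is bounded and continuous. Letting $|\hat\psi|^2$ concentrate at $\xi=-1$, we obtain
$$
\|H_{P_n,\gamma_0}\|\ge\frac{|\Lambda(P_n)|}m\ge\frac14\log n-C.\qquad\blacksquare
$$

In particular, for this class of curves there is no bound that is uniform over all measurable coefficients, such as those proved for non-flat curves in [8, 14].
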